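# Cohesive sets as cluster points: a short proof of Belanger's conservation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belanger proved that the Cohesiveness Principle is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm I\Sigma^0_n$ and over $\mathsf{RCA}_0+\mathrm B\Sigma^0_n$ for every $n\ge2$. We give a short proof of the full theorem from textbook facts about induction and collection. A greedy algorithm produces a computable sequence of finite strings. Every cluster point of this sequence is cohesive, and its Turing jump is the limit of the jumps of the strings approaching it. It then suffices to choose a suitable cluster point.

## 1. Introduction

A set $C$ is *cohesive* for a sequence of sets $(R_k)$ if $C$ is unbounded and, for each $k$, either all sufficiently large elements of $C$ lie in $R_k$ or none of them do. The principle $\mathsf{COH}$ says that every sequence of sets has a cohesive set.

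**Theorem** (Belanger [1]). *For every $n\ge2$, $\mathsf{COH}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm I\Sigma^0_n$ and over $\mathsf{RCA}_0+\mathrm B\Sigma^0_n$.*

### Previous proofs

The $\mathrm I\Sigma^0_2$ case is due to Cholak, Jockusch and Slaman [3], and the $\mathrm B\Sigma^0_2$ case to Chong, Slaman and Yang [4]. Belanger's proof of the general theorem has four ingredients:

1. a reduction of $\mathsf{COH}$ to weak König's lemma ($\mathsf{WKL}$) for $\Delta^0_2$ trees;
2. Turing reducibility and Post's theorem for models of the weak theory $\mathsf{RCA}_0^*$;
3. the model extension theorems for $\mathsf{WKL}$ of Harrington, Simpson–Smith [17] and Hájek [6];
4. a version of Friedberg's jump inversion theorem that works with little induction.

The most direct later proofs I know treat single levels. For $\mathrm B\Sigma^0_2$, Le Houérou, Levy Patey and Yokoyama [12, §2.3] use the Simpson–Smith theorem to obtain an oracle of PA degree over the jump. They then run a Mathias construction with Shore blocking relative to that oracle; see also [13, §4.5]. For $\mathrm I\Sigma^0_2$, Ikari and Yokoyama [8, §3.1] run a Mathias construction using coded models of $\mathsf{WKL}_0$. The $\mathrm B\Sigma^0_2$ case also follows from Hwang's recent and much stronger conservation theorem for $\mathsf{RT}^2_2$, as reported in [15].

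### What is new

The proofs in [1, 8, 12, 13] first choose an oracle and then run an infinite recursion relative to it. They must show that the oracle preserves enough induction, that the recursion runs through the whole model, and that induction passes from the oracle to the set constructed.

We reverse the order. We first run a *finite* recursion for each number $c$ in the ground model, using $c$ itself to choose a side of each $R_k$. Only then do we take a limit. The new point is Lemma 1: the first $k$ steps of a run are determined by $2k$ bits, so their outputs have a common bound for all runs.

As a result, no recursion is ever carried out relative to a set outside the ground model. The proof invokes none of the results 1–4, and it needs no PA degrees, coded models or blocking. It consists of one finite construction (§3) and two short ways of choosing a limit, one for $\mathrm B\Sigma^0_2$ (§4) and one for all other cases at once (§5). The same division of cases occurs inside ingredient 3 of Belanger's proof.

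Several classical ideas are used. The greedy step is Friedberg's way of forcing the jump [5], adapted to cohesive sets as in [3, 10]. Section 4 uses the kind of ultrafilter familiar from end extension arguments [14]; see [18] for nonstandard methods in conservation proofs over $\mathrm B\Sigma^0_2$. The lexicographic choice in §5 is the idea of the low basis theorem [6, 9]. Cluster points were linked to $\mathsf{COH}$ by Kreuzer [11], and to the jump of $\mathsf{WKL}$ in [2]. Everything we need from these ideas is proved below.

## 2. Conventions

For $A\subseteq M$, we write $(M,A)\models\mathrm I\Sigma_n$ if $M\models\mathrm{PA}^-$ and induction holds for $\Sigma_n(A)$ formulas. Number parameters are always allowed. We use $(M,A)\models\mathrm B\Sigma_n$ similarly, and include $\mathrm I\Sigma_1$ in it.

In §§2–5, fix $(M,A)\models\mathrm I\Sigma_1$. Numbers range over $M$, and *computable* means $\Delta_1(A)$-definable in $M$. Fix a uniformly computable sequence $(R_k)_{k\in M}$, and write
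$$x\equiv_k c\quad\text{for}\quad \forall j<k\ (x\in R_j\leftrightarrow c\in R_j).$$

We use the following textbook facts, which hold with extra predicates in the language [7, Chapter I].

- Under $\mathrm I\Sigma_1$, computable functions are closed under primitive recursion and are bounded on bounded sets. Also, a computable function with bounded range takes all its values on some bounded interval (*strong $\Sigma_1$ collection*).
- $\mathrm B\Sigma_2$ is equivalent to $\mathrm B\Pi_1$. It implies that $\Sigma_2$ formulas are closed under bounded quantification. It also implies the *pigeonhole principle*: a computable function with bounded range on an unbounded computable set has an unbounded fibre.
- $\mathrm I\Sigma_2$ is equivalent to $\mathrm I\Pi_2$, and implies that every nonempty bounded $\Pi_2$ set has a greatest element. In general, $\mathrm I\Sigma_{n+1}\Rightarrow\mathrm B\Sigma_{n+1}\Rightarrow\mathrm I\Sigma_n$.

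**Strings.** A *string* is a binary string coded in $M$. We write $\sigma\preceq\tau$ if $\tau$ extends $\sigma$, and $x\in\sigma$ if $\sigma(x)=1$. A set $X\subseteq M$ is *regular* if each initial segment $X{\restriction}m$ of its characteristic function is a string.

**(I)** If $X$ is regular and $h$ is computable, then induction holds for the formula $h(x)\in X$.

Indeed, on a bounded interval this formula is equivalent to the computable formula $h(x)\in X{\restriction}m$, for a large enough $m$.

**The jump.** Number the oracle programs by $i\ge1$. For a string $\sigma$, define $J(\sigma)$ as follows.

- $\langle0,y\rangle\in J(\sigma)$ if $\sigma$ has an element $\ge y$.
- For $i\ge1$, $\langle i,y\rangle\in J(\sigma)$ if program $i$, with oracles $A$ and $\sigma$, halts on input $y$ within $|\sigma|$ steps and queries $\sigma$ only below $|\sigma|$.

The relation $e\in J(\sigma)$ is computable, and $\sigma\preceq\tau$ implies $J(\sigma)\subseteq J(\tau)$. For regular $X$, put $J(X)=\bigcup_mJ(X{\restriction}m)$. Kleene's normal form reads:

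**(N)** For every $\Sigma_1$ formula $\varphi(\bar x,y,A,X)$ there is a computable $h$ such that, for all regular $X$ and all $\bar x,y$,
$$\varphi(\bar x,y,A,X)\iff\langle h(\bar x),y\rangle\in J(X).$$

Here $h(\bar x)$ is the program that searches for a witness. No induction relative to $X$ is needed, because a search up to a given witness reads only an initial segment of $X$, which is a string.

## 3. The sequence

For each $c$ we define strings $\sigma_{c,0}\preceq\sigma_{c,1}\preceq\dots\preceq\sigma_{c,c}$ of length at most $c$. Let $\sigma_{c,0}$ be empty. At step $e<c$, call $\tau$ a *candidate* if
$$\tau\succeq\sigma_{c,e},\qquad e\in J(\tau),\qquad\text{and}\qquad x\equiv_e c\ \text{ for all }x\in\tau\text{ with }x\ge|\sigma_{c,e}|.$$
If there is a candidate of length at most $c$, the step *succeeds*, and $\sigma_{c,e+1}$ is the least candidate, ordered first by length and then lexicographically. Otherwise $\sigma_{c,e+1}=\sigma_{c,e}$.

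Let $\sigma_c$ be $\sigma_{c,c}$ padded with zeros to length $c$. All searches are bounded, so the whole construction is computable.

**Lemma 1.** *For every $k$ there is $b$ such that, for all $c\ge b$:*

*(a) every $x\in\sigma_c$ with $x\ge b$ satisfies $x\equiv_kc$;*

*(b) $J(\sigma_c)$ and $J(\sigma_c{\restriction}b)$ agree below $k$;*

*(c) $J(\sigma_c)$ contains every number $\langle0,y\rangle<k$.*

*Proof.* The *type* of a number $c\ge k$ consists of $2k$ bits. They record, for each $e<k$, whether $c\in R_e$ and whether step $e$ succeeds for $c$.

If $c$ and $d$ have the same type, then $\sigma_{c,e}=\sigma_{d,e}$ for all $e\le k$. This follows by $\Delta_1(A)$ induction on $e$. At step $e$ the two runs have the same candidates, and either both fail or both take the least one.

By strong $\Sigma_1$ collection, choose $b>k$ such that every type that occurs at all occurs below $b$. Let $c\ge b$, and take $d$ of the same type with $k\le d<b$. Then
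$$|\sigma_{c,k}|=|\sigma_{d,k}|\le d<b,\qquad\text{so}\qquad\sigma_{c,k}\preceq\sigma_c{\restriction}b.$$

(a) An element $x\ge b$ of $\sigma_c$ was added at some step $e\ge k$. Hence $x\equiv_ec$, and so $x\equiv_kc$.

(b) Let $e<k$ and $e\in J(\sigma_c)$. Every element $x$ added at step $e$ or later satisfies $x\equiv_ec$, so $\sigma_c$ itself is a candidate at step $e$. That step therefore succeeds, and $e\in J(\sigma_{c,e+1})\subseteq J(\sigma_c{\restriction}b)$. The other inclusion is monotonicity.

(c) Let $e=\langle0,y\rangle<k$. Pad $\sigma_{c,e}$ with zeros to length $d$ and append a $1$. Since $d\ge y$ and $d\equiv_ec$, this is a candidate, and its length is $d+1\le c$. So step $e$ succeeds and $e\in J(\sigma_c)$. ∎

Call $C\subseteq M$ a *cluster point* if every $C{\restriction}m$ is an initial segment of some $\sigma_c$. Such a $c$ is at least $m$, since $|\sigma_c|=c$. Cluster points are regular by definition.

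**Lemma 2.** *Let $C$ be a cluster point. Then $C$ is cohesive for $(R_k)$, and $(M,A,C)\models\mathrm I\Sigma_1$. Moreover, for every $k$ there is $b$ such that*
$$\sigma_c\succeq C{\restriction}b\quad\Longrightarrow\quad J(\sigma_c)\text{ and }J(C)\text{ agree below }k.\tag{$*$}$$

*Proof.* Given $k$, take $b$ from Lemma 1. For each $m\ge b$ there is $d$ with $C{\restriction}b\preceq C{\restriction}m\preceq\sigma_d$. By (b) and monotonicity, $J(C{\restriction}m)$ agrees with $J(C{\restriction}b)$ below $k$. Hence $J(C)$ agrees with $J(C{\restriction}b)$ below $k$, and one more use of (b) gives $(*)$.

This also shows that $J(C)$ is regular. So $(M,A,C)\models\mathrm I\Sigma_1$ by (N) and (I).

By (c) and $(*)$, the set $J(C)$ contains every $\langle0,y\rangle$, so $C$ is unbounded. Any two elements $x,x'\ge b$ of $C$ lie in a common $\sigma_c$, so $x\equiv_kx'$ by (a). Thus $C$ is cohesive. ∎

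## 4. A cluster point preserving $\mathrm B\Sigma_2$

**Lemma 3.** *If $M$ is countable and $(M,A)\models\mathrm B\Sigma_2$, then $(M,A,C)\models\mathrm B\Sigma_2$ for some cluster point $C$.*

*Proof.* List the computable functions on $M$ with bounded range as $(f_j)_{j\in\omega}$, where $\omega$ is the set of standard integers. By the pigeonhole principle, choose unbounded computable sets $H_0\supseteq H_1\supseteq\cdots$ with $f_j$ constant on $H_j$. Say that a property holds for *almost all* $c$ if it holds throughout some $H_j$.

For each $m$, the string $\sigma_c{\restriction}m$ is the same for almost all $c$. (Read $\sigma_c{\restriction}m$ as $\sigma_c$ when $c<m$.) Since the $H_j$ are unbounded and nested, these strings have length $m$ and extend one another. Their union is a cluster point $C$.

We verify $\mathrm B\Pi_1$ in $(M,A,C)$. By (N), its hypothesis can be written as
$$\forall x<a\ \exists y\ \ \langle h(x),y\rangle\notin J(C),$$
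with $h$ computable and $a>0$. We must bound the witnesses $y$.

Let $g(x,c)$ be the least $y<c$ with $\langle h(x),y\rangle\notin J(\sigma_c)$, or $c$ if there is none. Let $f(c)$ be the least $x<a$ maximizing $g(x,c)$. Then $f$ is computable with bounded range, so it takes a single value $x_0$ for almost all $c$. Choose $y_0$ with $\langle h(x_0),y_0\rangle\notin J(C)$.

By $(*)$, there is $c>y_0$ such that $f(c)=x_0$ and $J(\sigma_c)$ agrees with $J(C)$ on all $\langle h(x),y\rangle$ with $x<a$ and $y\le y_0$. For each $x<a$ we then have
$$g(x,c)\le g(x_0,c)\le y_0<c.$$
So $y=g(x,c)$ is at most $y_0$ and satisfies $\langle h(x),y\rangle\notin J(C)$. Thus $y_0$ is the required bound. ∎

## 5. A cluster point preserving all the other schemes

**Lemma 4.** *If $(M,A)\models\mathrm I\Sigma_2$, there is a cluster point $C$ such that:*

*(a) $(M,A,C)\models\mathrm I\Sigma_2$;*

*(b) for every $n\ge3$, each $\Sigma_n(A,C)$ formula is equivalent in $M$ to a $\Sigma_n(A)$ formula.*

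*Proof.* We choose $C$ together with its $\Pi_2$ theory $F$. Call a pair $(\rho,\eta)$ of strings of equal length *viable* if
$$\forall u\ \exists c\ge u\ \bigl[\,\rho\preceq\sigma_c\ \text{ and }\ \langle i,y\rangle\in J(\sigma_c)\text{ for all }i\in\eta,\ y<u\,\bigr].$$
This is a $\Pi_2(A)$ property. Order the pairs of each length lexicographically by the sequence $\rho(0),\eta(0),\rho(1),\eta(1),\dots$. By the pigeonhole principle there is a viable pair of each length $m$, with $\eta$ all zeros. By $\mathrm I\Sigma_2$ there is a greatest viable pair $p_m$ of length $m$.

Restrictions of viable pairs are viable. Also, if $(\rho,\eta)$ is viable, then so is $(\rho0,\eta0)$ or $(\rho1,\eta0)$. Otherwise these would fail at some $u_0$ and $u_1$, and $(\rho,\eta)$ would fail at $\max(u_0,u_1,|\rho|+1)$. It follows that $p_{m+1}$ extends $p_m$.

More generally, $p_{m'}$ extends $p_m$ whenever $m\le m'$. To see this, note that the statement "$p_m$ has a viable extension of length $m+l$" is $\Pi_2(A)$, so it holds for all $l$ by induction. Hence the restriction of $p_{m'}$ to length $m$ is at least $p_m$. Being viable, it equals $p_m$.

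So there are regular sets $C,F$ with $p_m=(C{\restriction}m,F{\restriction}m)$ for all $m$, and $C$ is a cluster point. The relation $p=p_m$ says that $p$ is a viable pair of length $m$ and no greater such pair is viable. It is a conjunction of a $\Pi_2(A)$ and a $\Sigma_2(A)$ formula. Thus both $F$ and its complement are $\Sigma_3(A)$.

We claim that
$$i\in F\iff\forall y\ \ \langle i,y\rangle\in J(C).\tag{$**$}$$

Let $i\in F$ and fix $y$. By viability of the $p_m$, there are strings $\sigma_c$ with $\langle i,y\rangle\in J(\sigma_c)$ that extend arbitrarily long initial segments of $C$. So $\langle i,y\rangle\in J(C)$ by $(*)$.

Conversely, suppose the right side holds, and let $\eta$ be $F{\restriction}i$ followed by $1$. By the direction just proved, $\langle j,y\rangle\in J(C)$ for all $j\in\eta$ and all $y$. Fix $u$. By $(*)$, any $\sigma_c$ extending a long enough initial segment of $C$ has $c\ge u$ and $\langle j,y\rangle\in J(\sigma_c)$ for all $j\in\eta$ and $y<u$. So $(C{\restriction}(i+1),\eta)$ is viable, and the maximality of $p_{i+1}$ gives $i\in F$. This proves $(**)$.

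By (N) and $(**)$, every $\Pi_2(A,C)$ formula is equivalent to $h(\bar x)\in F$ for some computable $h$. Now (I) gives $\mathrm I\Pi_2$ in $(M,A,C)$, which proves (a).

It also follows that all $\Pi_2(A,C)$ and $\Sigma_2(A,C)$ relations are $\Delta_3(A)$. For $n\ge3$, a $\Sigma_n(A,C)$ formula consists of $n-2$ alternating quantifier blocks followed by such a relation. Replace that relation by its $\Sigma_3(A)$ definition if the last block is existential, and by its $\Pi_3(A)$ definition if the last block is universal. Two adjacent blocks merge, and the result is $\Sigma_n(A)$. This proves (b). ∎

## 6. Proof of the theorem

Let $T$ be $\mathrm I\Sigma_n$ or $\mathrm B\Sigma_n$ with $n\ge2$, and let $T^0$ be the corresponding second-order scheme. The lemmas give the following extension step.

> If $(M,A)\models T$ is countable, then every uniformly $\Delta_1(A)$ sequence has a cohesive set $C$ with $(M,A\oplus C)\models T$.

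For $T=\mathrm B\Sigma_2$ use Lemma 3, and for $T=\mathrm I\Sigma_2$ use Lemma 4(a). For $n\ge3$, the scheme $T$ implies $\mathrm I\Sigma_2$, and Lemma 4(b) turns each instance of $T$ in $(M,A,C)$ into an instance of $T$ in $(M,A)$. In every case $C$ is cohesive by Lemma 2.

The rest is the usual iteration. Suppose that $\mathsf{RCA}_0+T^0$ does not prove $\forall X\,\theta(X)$, where $\theta$ is arithmetical. Then there is a countable $(M,A_0)\models T+\neg\theta(A_0)$.

For $j\in\omega$, use the extension step to define $A_{j+1}=A_j\oplus C_j$ with $(M,A_{j+1})\models T$. Let $\mathcal S_j$ be the countable family of $\Delta_1(A_j)$ subsets of $M$. At stage $\langle j,l\rangle\ge j$, treat the $l$-th sequence of sets coded in $\mathcal S_j$. Then every sequence coded in $\mathcal S=\bigcup_j\mathcal S_j$ has a cohesive set in $\mathcal S$.

Each $(M,\mathcal S_j)$ satisfies $\mathsf{RCA}_0+T^0$, because substituting $\Delta_1(A_j)$ definitions for the set parameters of a $\Sigma^0_r$ formula, $r\ge1$, gives a $\Sigma_r(A_j)$ formula [16, §IX.1]. The families $\mathcal S_j$ increase, and each instance of an axiom has only finitely many set parameters. Therefore
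$$(M,\mathcal S)\models\mathsf{RCA}_0+T^0+\mathsf{COH}.$$
The first-order part is unchanged, so $\neg\theta(A_0)$ still holds. Hence $\mathsf{RCA}_0+T^0+\mathsf{COH}$ does not prove $\forall X\,\theta(X)$. ∎
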